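\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\zm}{\zeta_{\min}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Tear-off thresholds for a structured model of adhesion]{Tear-off thresholds for a structured model of adhesion with off-rates of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of Mili\v si\'c and Oelz for a binding site held by transient elastic linkages. We remove their assumption that the off-rate grows at most linearly with the elongation. In particular, the problem is well posed for Bell's exponential law, and a solution can end only by losing all of its bonds. For off-rates of linear growth we find the optimal bound on the load under which all solutions are global.

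For Bell's law with a large ratio of on-rate to unloaded off-rate we determine the critical constant load exactly: it is the maximum of the steady force-velocity relation. This characterisation fails for some convex Lipschitz off-rates, for which a stick-slip motion carries more than any steady one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cellular adhesion consists of protein bonds that continually form and break, and a stretched bond breaks sooner. Under a moderate load the adhesion slides. Under a large one, bonds are lost faster than they are replaced and it tears off. This paper is about the boundary between the two regimes.

We use the model analysed in \cite{MO1,MO2,MO3}, which originates in \cite{OSS}. The density $\rho(t,a)$ of bonds of age $a$ and their elongation $u(t,a)$ solve
\begin{equation}\label{model}
\left\{
\begin{aligned}
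&\partial_t\rho+\partial_a\rho+\zeta(u)\rho=0, &&\rho(t,0)=\beta(t)(1-\mu(t)),\\
&\partial_tu+\partial_au=\frac1\mu\Big(f'+\int_0^\infty\zeta(u)u\rho\,da\Big), &&u(t,0)=0,
\end{aligned}\right.
\end{equation}
with initial data $(\rho_I,u_I)$. Here $\mu=\int\rho\,da$ is the mass of bonds, $\beta$ the on-rate, $\zeta$ the off-rate and $f$ the load. The second equation is the differentiated form of the force balance $\int u\rho\,da=f$. The fixed parameter $\varepsilon$ of \cite{MO3} has been removed by rescaling time.

Mili\v si\'c and Oelz treated bounded $\zeta$ in \cite{MO2} and globally Lipschitz $\zeta$ in \cite{MO3}. In the latter paper they proved local existence and uniqueness, and existence up to time $T$ if
\begin{equation}\label{old}
\bmin>\zeta(0)+\operatorname{Lip}(\zeta)\Big(\int|u_I|\rho_I\,da+\int_0^T|f'|\,dt\Big).
\end{equation}
They also proved tear-off for large increasing loads when $u_I\ge0$. They left open Bell's law \cite{Bell}, $\zeta(u)=\zeta_0e^{|u|}$. Their space-dependent extension \cite{MO4} keeps the Lipschitz assumption, and in later work such as \cite{AM,MS} the linkage density does not depend on the elongation. We know of no earlier existence theorem for \eqref{model} with superlinear $\zeta$. Force-velocity relations and stick-slip in models of this kind are familiar in physics \cite{Sch,FKU,SW,Sens}.

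Our first aim is to remove the restrictions of \cite{MO3}. Section \ref{sec:local} gives existence for every locally Lipschitz $\zeta\ge\zm>0$, and uniqueness under a tail condition that is automatic for Bell's law. It also shows that $\mu\to0$ whenever the time of existence is finite. In Section \ref{sec:global} we replace \eqref{old} by
\begin{equation}\label{new}
\beta(t)>\kappa|f(t)|,\qquad \kappa:=\limsup_{|u|\to\infty}\zeta(u)/|u|<\infty ,
\end{equation}
which involves neither the initial data nor $f'$. We also prove global existence for small data, whatever the growth of $\zeta$. Section \ref{sec:tear} removes the sign conditions from the tear-off criterion and shows that the constant in \eqref{new} is optimal.

Our second aim is to find the largest constant load that can be carried for all time. Let $\zeta$ be even and $\beta$ constant. Steady sliding at speed $v>0$, with $u=va$, solves \eqref{model} for the load
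\begin{equation}\label{FV}
F(v)=\frac{\beta I_1(v)}{v+\beta I_0(v)},\qquad I_k(v)=\int_0^\infty u^k\exp\Big(-\frac1v\int_0^u\zeta\Big)du .
\end{equation}
The natural candidate is therefore $F_*:=\sup_{v>0}F(v)$. The difficulty is that the absence of steady states does not exclude oscillating solutions. Our main result, Theorem \ref{thm:bell}, states that for Bell's law with $\beta/\zeta_0$ large,
\[
\text{every solution tears off in finite time}\iff |f|>F_* .
\]
Here $F_*\sim\frac12\log(\beta/\zeta_0)$, half of the value given by Bell's approximation in which all bonds share the load equally. The proof uses the exponential form of $\zeta$ to find a clock in which all bonds age at the same speed, and then bounds a long-time average. Some special property of $\zeta$ is needed: Theorem \ref{thm:slip} gives a convex Lipschitz off-rate and a global solution with $f>F_*$. We do not decide whether the equivalence holds for Bell's law at every value of $\beta/\zeta_0$.

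\section{Assumptions, reformulation and a-priori estimates}

\subsection{Hypotheses}
Let $m_t$ be the distribution of elongations, that is, the image of $\rho(t,a)\,da$ under $u(t,\cdot)$. The following is assumed throughout.

\begin{assu}\label{ass}
\begin{enumerate}[a)]
\item $\zeta$ is locally Lipschitz on $\R$ and $\zeta\ge\zm>0$.
\item $\beta$ is continuous, $0<\bmin\le\beta\le\bmax$, and $f$ is locally Lipschitz on $[0,\infty)$.
\item $m_0$ is a nonnegative measure of mass $\mu(0)\in(0,1]$, with $\int u^2dm_0<\infty$ and $\int u\,dm_0=f(0)$.
\end{enumerate}
\end{assu}

The next assumption is used only for uniqueness.

\begin{assu}\label{tail}
If $\Lambda(R)$ is the Lipschitz constant of $\log\zeta$ on $[-R,R]$, then $\int(1+|u|)\Lambda(|u|+R)\,dm_0<\infty$ for all $R>0$.
\end{assu}

\begin{remark}
Assumption \ref{tail} follows from Assumption \ref{ass} when $|\zeta'(u)|\le K(1+|u|)\zeta(u)$. This covers the setting of \cite{MO3}, Bell's law and $\zeta=e^{u^2}$. It holds for every $\zeta$ when $u_I$ is bounded.
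\end{remark}

\subsection{The displacement as unknown}
Let $x(t)$ be the displacement of the site, with $x(0)=0$. Each bond keeps its \emph{anchor} $x(t)-u$ as long as it lives. For a continuous path $x$, define the survival factors
\[
S_0(t,u)=\exp\Big(-\int_0^t\zeta(u+x(\tau))d\tau\Big),\qquad S(t,t')=\exp\Big(-\int_{t'}^t\zeta(x(\tau)-x(t'))d\tau\Big).
\]
Integration along characteristics gives, with $b=\beta(1-\mu)_+$,
\begin{equation}\label{char}
\int\psi\,dm_t=\int\psi(u+x(t))S_0(t,u)\,dm_0+\int_0^t\psi(x(t)-x(t'))S(t,t')b(t')\,dt'.
\end{equation}
For $\psi=1$ this is a Volterra equation with a unique continuous solution $\mu$, and \eqref{char} then defines $m_t$. By Tonelli's theorem $\mu$ is absolutely continuous, with $\mu'=b-\int\zeta\,dm_t$. Hence $0<\mu\le1$ and $b=\beta(1-\mu)$.

We call $x\in C([0,T))$ a \emph{solution} if $\int u\,dm_t=f(t)$ for all $t<T$. Equivalently,
\begin{equation}\label{fix}
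x=\frac{f+Q}{\mu},\qquad Q(t):=-\int uS_0(t,u)\,dm_0+\int_0^tx(t')S(t,t')b(t')\,dt'.
\end{equation}
We set $P=\int u_+\,dm_t$ and $N=\int u_-\,dm_t$, so that $P-N=f$. Estimate \eqref{N} below refines the bound on $P+N$ found in \cite{MO2}.

\begin{lemma}\label{lem:id}
A solution is locally absolutely continuous. If $\psi\in C^1$ and $|\psi'|\le K(1+|u|)$, then for a.e.\ $t$
\begin{equation}\label{transport}
\frac d{dt}\int\psi\,dm_t=x'\int\psi'dm_t+b\,\psi(0)-\int\psi\zeta\,dm_t .
\end{equation}
Moreover,
\begin{gather}
\mu x'=f'+\int u\zeta\,dm_t,\label{speed}\\
N'\le|f'|-\zm\min(P,N).\label{N}
\end{gather}
\end{lemma}

\begin{proof}
For each bond, the time integral of $\zeta$ times its survival factor is at most $1$. On a compact time interval its elongation changes by a bounded amount. Thus $\int(1+u^2)\zeta\,dm_t$ is locally integrable in $t$. It follows that $Q$, and then $x$, are locally absolutely continuous. Differentiating along each bond and using Fubini's theorem gives \eqref{transport}. The case $\psi=u$ is \eqref{speed}.

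The same computation applies to $\psi=u_-$ with $\psi'=-\mathbf 1_{u<0}$, because $x'=0$ a.e.\ on each level set of $x$. With $\theta=m_t(u<0)/\mu\in[0,1]$ and \eqref{speed}, it gives
\[
N'=-\theta f'-\theta\int u_+\zeta\,dm_t-(1-\theta)\int u_-\zeta\,dm_t ,
\]
which implies \eqref{N}.
\end{proof}

By \eqref{speed}, our solutions correspond to the solutions of \eqref{model} in the sense of characteristics whose right-hand side, namely $x'$, is locally integrable. If $u_I/(1+a)$ is bounded, so is $u/(1+a)$ on compact time intervals, as in \cite{MO3}.

\begin{lemma}\label{lem:disp}
If $t_0\le t$ and $m_{t_0}(|u|>R)+m_t(|u|>R)<\mu(t)-\bmax(t-t_0)$, then $|x(t)-x(t_0)|\le2R$.
\end{lemma}

\begin{proof}
The bonds alive at both times have mass at least $\mu(t)-\bmax(t-t_0)$. Some of them therefore satisfy $|u|\le R$ at both times.
\end{proof}

\section{Local existence for arbitrary off-rates}\label{sec:local}

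\begin{theorem}\label{thm:local}
There is a maximal solution, defined on an interval $[0,T)$. It is unique under Assumption \ref{tail}. For any maximal solution with $T<\infty$, the displacement is unbounded and
\[
\mu(t)\to0,\qquad\int|u|\,dm_t\to|f(T)|\qquad\text{as }t\to T.
\]
More precisely, $N\to0$ if $\sup x=+\infty$, and $P\to0$ if $\inf x=-\infty$.
\end{theorem}

\begin{proof}
a) \emph{Existence.} For paths with $|x|\le R$,
\[
|S_0(t_1,u)-S_0(t_2,u)|\le\min\Big(1,\ |t_1-t_2|\max_{|w|\le|u|+R}\zeta(w)\Big).
\]
The contributions of the new bonds to $\mu$ and $Q$ are uniformly Lipschitz on bounded time intervals. By dominated convergence, $\mu$ and $Q$ have there a modulus of continuity independent of the path. They depend continuously on $x$, by dominated convergence and Gronwall's lemma. Since $\mu(0)>0$ and $Q(0)=-f(0)$, for small $t_0$ the map $x\mapsto(f+Q)/\mu$ sends the unit ball of $\{x\in C([0,t_0]):x(0)=0\}$ into a compact subset of itself. Schauder's theorem gives a solution. Solutions can be restarted from $m_t$ and concatenated, so each extends to a maximal one.

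b) \emph{Uniqueness.} Assumption \ref{tail} passes from $m_0$ to $m_t$, so it suffices to consider small times. Let $x,\tilde x$ be solutions bounded by $1$, and let $d(t)=\max_{[0,t]}|x-\tilde x|$. The logarithms of the integrals in $S_0$ and $\tilde S_0$ differ by at most $\Lambda(|u|+1)d(t)$, and $h\mapsto\exp(-e^h)$ is $1$-Lipschitz. Hence
\[
|S_0-\tilde S_0|(t,u)\le d(t)\min\Big(\Lambda(|u|+1),\ t\operatorname{Lip}\big(\zeta|_{[-|u|-1,|u|+1]}\big)\Big).
\]
The integral of this minimum against $(1+|u|)\,dm_0$ tends to $0$ with $t$. Also $|S-\tilde S|\le Kt\,d(t)$. Gronwall's lemma gives $|\mu-\tilde\mu|+|Q-\tilde Q|\le o(1)d(t)$ on $[0,t]$. By \eqref{fix}, $d(t)\le o(1)d(t)$, so $d(t)=0$ for small $t$.

c) \emph{Behaviour at $T<\infty$.} If $x$ were bounded, a) would show that $\mu$ and $Q$ have limits at $T$. The limit of $\mu$ would be positive, since $S_0(T,u)>0$. Then $x$ would extend to $T$ by \eqref{fix}, and beyond $T$ by a). So $x$ is unbounded.

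Let $n_t$ be the distribution of anchors. It equals $n_0$, plus the anchors created, minus the anchors lost. The last two terms are increasing families of measures of bounded mass. So $n_t$ converges in total variation, and $\mu$ has a limit $\mu_T$. If $\mu_T>0$, there is $R$ such that $n_t([-R,R])\ge\mu_T/2$ near $T$. Then $(|x|-R)\mu_T/2\le P+N$, which is bounded by \eqref{N}. This contradiction shows that $\mu_T=0$.

Suppose $\sup x=+\infty$. Choose $t_k\to T$ with $x(t_k)=\max_{[0,t_k]}x\to\infty$. At such a time only initial bonds can have negative elongation, so
\begin{equation}\label{record}
N(t_k)\le\int(u+x(t_k))_-\,dm_0\to0 .
\end{equation}
Since $N'\le|f'|$, we get $N\to0$, and therefore $P+N\to f(T)\ge0$. The case $\inf x=-\infty$ is symmetric.
\end{proof}

From now on solutions are maximal. We say that a solution \emph{tears off} if $T<\infty$, and that it is \emph{global} otherwise.

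\section{Global existence}\label{sec:global}

\begin{theorem}\label{thm:global}
Let $\kappa=\limsup_{|u|\to\infty}\zeta(u)/|u|$ be finite. If a solution tears off at time $T$, then $\kappa|f(T)|\ge\beta(T)$. In particular, all solutions are global if \eqref{new} holds for all $t>0$, and this is so for every load if $\kappa=0$.
\end{theorem}

\begin{proof}
Otherwise choose $k>\kappa$ with $k|f(T)|<\beta(T)$, and $K$ with $\zeta\le K+k|u|$. By Theorem \ref{thm:local},
\[
\mu'\ge\beta-(\beta+K)\mu-k\int|u|\,dm_t\longrightarrow\beta(T)-k|f(T)|>0 .
\]
So the positive function $\mu$ increases near $T$, although it tends to $0$.
\end{proof}

The next result requires no growth condition, and no smallness of $f'$.

\begin{theorem}
For each $\mu_I>0$ there is $\delta=\delta(\mu_I,\zeta,\bmin,\bmax)>0$ with the following property. If $\mu(0)\ge\mu_I$, $\int u^2dm_0\le\delta^2$ and $\sup|f|\le\delta$, then every solution is global and $\inf\mu>0$.
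\end{theorem}

\begin{proof}
Set $\bar\zeta=\max_{[-2,2]}\zeta$, $\mu_1=\min\big(\mu_I,\frac{\bmin}{4(\bmin+\bar\zeta)}\big)$ and $\tau=\mu_1/(4\bmax)$. We work on the largest initial interval on which $\mu\ge\mu_1/2$. By Lemma \ref{lem:id}, $V=\int u^2dm_t-f^2/\mu$ satisfies
\[
V'=bf^2/\mu^2-\int(u-f/\mu)^2\zeta\,dm_t\le K\delta^2-\zm V .
\]
Hence $m_t(|u|>1/2)\le\theta$, where $\theta=O(\delta^2)$ uniformly in time.

Suppose $\mu(t_0)\ge\mu_1$. For small $\delta$ and $t\in[t_0,t_0+\tau]$, Lemma \ref{lem:disp} gives $|x(t)-x(t_0)|\le1$. Let $\tilde\mu(t)$ be the mass anchored within distance $1$ of $x(t_0)$. It includes all bonds created after $t_0$, so $\mu-\theta\le\tilde\mu\le\mu$ and
\[
\tilde\mu'\ge\bmin(1-\theta-\tilde\mu)-\bar\zeta\tilde\mu\ge(\bmin+\bar\zeta)(2\mu_1-\tilde\mu).
\]
Therefore $\mu(t)\ge2\mu_1-(\mu_1+\theta)e^{-\bmin(t-t_0)}$. For small $\delta$ this bound is at least $3\mu_1/4$, and at $t_0+\tau$ it is at least $\mu_1$. By induction $\mu\ge3\mu_1/4$ on $[0,T)$, and Theorem \ref{thm:local} gives $T=\infty$.
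\end{proof}

\section{Tear-off without sign conditions}\label{sec:tear}

\begin{proposition}\label{prop:tear}
\begin{enumerate}[i)]
\item If $\zeta(u)\ge\zeta_1+k|u|$ with $\zeta_1\in\R$ and $k>0$, then
\begin{equation}\label{muup}
\mu'\le\beta-k|f|-(\beta+\zeta_1)\mu .
\end{equation}
If also $\zeta_1\ge0$ and $k\inf|f|>\bmax$, then
\[
T\le\frac1{\bmin+\zeta_1}\log\Big(1+\frac{\mu(0)(\bmin+\zeta_1)}{k\inf|f|-\bmax}\Big).
\]
\item Let $\zeta$ be even and convex, and let $\beta,f$ be constant. If $|f|>f_B:=\sup_{u>0}\beta u/(\beta+\zeta(u))$, every solution tears off.
\end{enumerate}
\end{proposition}

\begin{proof}
Inequality \eqref{muup} follows from $\int|u|\,dm_t\ge|f|$. The bound on $T$ follows by Gronwall's lemma, since $\mu>0$. In ii), Jensen's inequality gives $\mu'\le\beta-\mu(\beta+\zeta(f/\mu))\le\beta(1-|f|/f_B)$.
\end{proof}

Part i) is the argument of \cite[Section 7]{MO3}, without the hypotheses $u_I\ge0$ and $f'>0$. The number $f_B$ is Bell's threshold for equally loaded bonds \cite{Bell}. For Bell's law it solves $f_Be^{f_B+1}=\beta/\zeta_0$.

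\begin{theorem}
Let $\beta$ and $f\ne0$ be constant, and let $\zeta(u)/|u|\to\kappa\in[0,\infty]$ as $|u|\to\infty$.
\begin{enumerate}[i)]
\item If $\kappa|f|<\beta$, every solution is global. If $\kappa|f|>\beta$, every solution with $\mu(0)$ small enough tears off.
\item If $\zeta=\zeta_0+\kappa|u|$, then for any initial data the solution is global if and only if $\kappa|f|\le\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:global}. For the second, use \eqref{muup} with $\beta/|f|<k<\kappa$ and a suitable $\zeta_1\in\R$. It bounds $\mu'$ by a negative constant as long as $\mu$ is small.

In ii), Proposition \ref{prop:tear} leaves only the case $\kappa|f|=\beta$. Let $f>0$ and suppose $T<\infty$. As $P\ge f$, Theorem \ref{thm:local} shows that $x$ is bounded below. With $\bar x(t)=\max_{[0,t]}x$, the Cauchy--Schwarz inequality gives $f=\mu x-Q\le\mu\bar x+K\sqrt\mu$. So $\bar x\ge f/(2\mu)$ near $T$. Since $N$ is nonincreasing, the inequality in \eqref{record} yields
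\[
N\le\int(u+\bar x)_-\,dm_0\le\frac1{4\bar x}\int u^2dm_0\le K\mu .
\]
Then $\mu'=-(\beta+\zeta_0)\mu-2\kappa N\ge-K\mu$, which contradicts $\mu\to0$.
\end{proof}

\section{The critical load for Bell's law}\label{sec:bell}

In this section $\beta$ and $f$ are constant. After rescaling time,
\[
\beta=1,\qquad\zeta(u)=e^{|u|-L},
\]
where $L$ is the logarithm of the original ratio $\beta/\zeta_0$. We take $L$ large. The constants $K$ are independent of $L$, of $f$ and of the solution, and $o(1)$ refers to $L\to\infty$.

\subsection{Steady states}
Let $\gamma_E$ be Euler's constant. Define
\begin{gather*}
\phi(w)=\int_0^\infty e^{-e^{-w}(e^\tau-1)}d\tau,\qquad\phi_1(w)=\int_0^\infty\tau\,e^{-e^{-w}(e^\tau-1)}d\tau,\\
\chi(w)=\phi(w)-w+\gamma_E,\qquad\sigma^2=2\phi_1-\phi^2 .
\end{gather*}
Their properties are collected in Lemma \ref{lem:phi}. The steady state with speed $v=e^{p-L}$ has
\begin{equation}\label{steady}
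\mu=\frac{\phi(p)}{\phi(p)+v},\qquad F=\frac{\phi_1(p)}{\phi(p)+v}.
\end{equation}
By Lemma \ref{lem:F}, $F$ attains its maximum at some $p_*$, and
\begin{equation}\label{star}
p_*=L+o(1),\qquad2F_*=L-1-\gamma_E+o(1).
\end{equation}
A star denotes the value of a quantity in this steady state.

\subsection{Reduction to solutions defined for all times}
By a \emph{sliding solution} we mean a solution on $t\in\R$, given by \eqref{char} without its first term and with $\int_{-\infty}^t$ in the second, whose speed $x'$ lies between two positive constants $v_-$ and $v_+$. Steady states are sliding solutions. For any sliding solution, $m_t$ lives on $u\ge0$ and has density at most $v_-^{-1}\exp(-e^{-L}(e^u-1)/v_+)$. So \eqref{transport} extends to test functions of exponential growth, and all the quantities introduced below are bounded in time.

\begin{lemma}\label{lem:entire}
If a global solution exists for some $f>F_*$, then there is a sliding solution with the same load, with $\mu\ge2/5$ and $x'\ge\zeta(f)$.
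\end{lemma}

\begin{proof}
By Jensen's inequality $\mu'\le1-\mu e^{f/\mu-L}$. Since $f\ge0.49L$, the right side is at most $-1$ whenever $\mu\le2/5$. A global solution thus has $\mu\ge2/5$. By \eqref{N}, $N$ decays exponentially, and $\int|u|\,dm_t=f+2N$ is bounded.

Lemma \ref{lem:disp} and Markov's inequality give $R$ such that $x$ varies by at most $R$ on any time interval of length $1/5$. For $t\ge1$, the bonds created after $t-1/5$ have $|u|\le R$. The mass of the others has been multiplied since then by at most $\exp(-e^{-R}\zeta(u)/5)$, where $u$ is the present elongation. Hence $\int(1+|u|)\zeta\,dm_t$, $x'$ and $\mu'$ are bounded on $[1,\infty)$.

Along a subsequence, $x(n+\cdot)-x(n)$ and $\mu(n+\cdot)$ converge locally uniformly. Survival factors decay at least at rate $\zm$, so we may pass to the limit in \eqref{char} for $\psi=1,u,u_-$. We obtain a solution on $\R$ with bounded speed, $\mu\ge2/5$ and $N=0$. Jensen's inequality in \eqref{speed} gives $\mu x'\ge f\zeta(f/\mu)\ge\zeta(f)$.
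\end{proof}

\subsection{A change of clock}
For a sliding solution define $p$ and $\ell$ by
\[
e^{L-p(t)}=\int_{-\infty}^te^{x(t')-x(t)}dt',\qquad\ell=x-p .
\]
Then $\ell'=e^{p-L}$. In a steady state, $p$ is the parameter in \eqref{steady}. We use $\ell$ as a new time. A dot denotes $d/d\ell$, and a prime on a function of time still denotes $d/dt$.

Along each bond, $w=p-u$ satisfies $\dot w=-1$. In the new time, bonds break at rate $e^{-w}$ and are created at $w=p$ at rate $r=(1-\mu)e^{L-p}$. Thus
\begin{equation}\label{clock}
\frac d{d\ell}\int g(w)\,dm=r\,g(p)-\int(g'+e^{-w}g)\,dm .
\end{equation}
In particular $\dot\mu=r-c$, where $c=\int e^{-w}dm$. We introduce
\begin{gather*}
\Phi=\int\phi(w)\,dm,\qquad A=f+\Phi,\qquad C=\int(\chi(w)-\chi(p))\,dm,\qquad\xi=\frac{cA}{\mu^2},\qquad\nu=Lr .
\end{gather*}
Here $\Phi$ is the total expected remaining lifetime of the bonds. In a steady state, \eqref{clock} with $g=\phi_1$ gives $\Phi=r\phi_1(p)=F$, so $A_*=2F_*$. We measure the distance from the optimal steady state by
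\[
\alpha=2F_*-A,\qquad s=\frac A\mu-\frac{2F_*}{\mu_*},\qquad D=C-C_* .
\]

For a bounded function $G(\ell)$, let $\av G$ be the limit of $\frac1n\int_0^nG\,d\ell$ along a fixed free ultrafilter on $\mathbb N$. This mean is linear, positive and translation invariant. It vanishes on derivatives of bounded Lipschitz functions.

\begin{lemma}\label{lem:exact}
Every sliding solution satisfies
\begin{gather}
A=\mu\phi(p)+C,\qquad0\le C\le\sqrt{\pi c},\label{AC}\\
\dot\alpha=X,\qquad\dot s=\xi-Y,\label{ode}\\
\av{C-C^\circ}=0,\qquad2(f-F_*)=\av{Z-\alpha\xi},\label{means}
\end{gather}
where
\[
X=\mu-r\phi(p),\quad Y=1+\frac{rC}{\mu^2},\quad Z=r\Big(\frac{2F_*C-C^2}{\mu^2}-\sigma^2(p)\Big),\quad C^\circ=r\sigma^2(p)-\chi(p)X .
\]
\end{lemma}

\begin{proof}
The force balance reads $\int w\,dm=\mu p-f$, which gives the identity in \eqref{AC}. The bounds on $C$ hold because $w\le p$, $\chi$ is decreasing and $0\le\chi\le\sqrt\pi e^{-w/2}$.

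Let $\Psi=\int\phi_1(w)\,dm$. By \eqref{clock} and Lemma \ref{lem:phi}, $\dot\Phi=r\phi(p)-\mu$ and $\dot\Psi=r\phi_1(p)-\Phi$. Together with $\dot\mu=r-c$ and \eqref{AC}, the first of these gives \eqref{ode}.

The function $g=2\phi_1-(w-\gamma_E)\phi=\sigma^2+\chi\phi$ solves $g'+e^{-w}g=\chi$. So $\frac d{d\ell}\int g\,dm=C^\circ-C$, and $\av{C-C^\circ}=0$.

Finally, use $\phi(p)-\Phi/\mu=(f-C)/\mu$ and $f-\Phi=\alpha+2(f-F_*)$ to compute
\begin{align*}
\frac d{d\ell}\Big(2\Psi-\frac{\Phi^2-f^2}\mu\Big)
&=r\Big(\sigma^2(p)+\Big(\phi(p)-\frac\Phi\mu\Big)^2-\frac{f^2}{\mu^2}\Big)+(f-\Phi)\xi\\
&=\alpha\xi-Z+2(f-F_*)(1+\dot s).
\end{align*}
Taking the mean finishes the proof.
\end{proof}

\subsection{Bounds independent of $L$}
Until Theorem \ref{thm:bell} we fix a sliding solution as in Lemma \ref{lem:entire}, with $f>F_*$. We repeatedly use that a bounded function on $\R$ with $y'\le K-y$ satisfies $y\le K$.

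\begin{lemma}\label{lem:bounds}
We have $c\le3$, $r\le4$, $C\le K$ and $1\le Y\le K$. Both $p$ and $\phi(p)$ lie in $[L/3,4L]$, and $Lc/K\le\xi\le KLc$. Moreover, for a constant $K_0$,
\begin{gather}
\alpha\ge-K_0,\qquad\alpha'\ge-\alpha-K_0,\label{alow}\\
s\ge-\alpha-2,\qquad|s-(p-L)|\le K,\qquad X\ge\tfrac25-K(\alpha+s+2)e^{-s}.\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
The bound $x'\ge\zeta(f)$ gives $p\ge f\ge0.49L$. By \eqref{clock} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cdot}
\dot c=re^{-p}+c-\int e^{-2w}dm\le re^{-p}+c-c^2 .
\end{equation}
So $\frac d{d\ell}(c-\mu)\le2c-c^2$, which is below $-1/2$ when $c-\mu\ge2$. As $c$ is bounded on $\R$, we get $c-\mu\le2$ and $c\le3$. Next, $r'=c-r+(1-\mu)-x'r\le4-r$, so $r\le4$. The bounds on $C$ and $Y$ follow.

In the original time $A'=(1-\mu)\phi(p)-\mu e^{p-L}$. By \eqref{AC}, this reads
\begin{equation}\label{aprime}
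\alpha'+\alpha=2F_*-\phi(p)+\mu e^{p-L}-C .
\end{equation}
The right side is at least $\frac25e^{p-L}-(p-L)-K$, which proves \eqref{alow}. Hence $A\le L+K$, while $\mu\phi(p)\le A$. This gives the bounds on $p$, $\phi(p)$ and $\xi$.

By definition $(1-\mu)A/\mu=\alpha+s+q_*$, where $q_*=2F_*(1-\mu_*)/\mu_*\to1$ by \eqref{steady} and \eqref{star}. So $0\le L(1-\mu)\le3(\alpha+s+2)$. Also $s=\phi(p)+C/\mu-2F_*-q_*=p-L+O(1)$. These two facts give \eqref{slow}.
\end{proof}

The next lemma says that a rapid loss of bonds can occur only while $\alpha$ is large.

\begin{lemma}\label{lem:proper}
For each $B\ge1$ there is $K_B$, independent of $L$, such that $\xi\le K_B$ and $|s|\le K_B$ whenever $\alpha\le B$. Moreover $\inf\alpha\ge-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{slow} there is $s_0=s_0(B)$ such that $\dot\alpha\ge1/5$ when $\alpha\le B+1$ and $s\ge s_0$. Let $\alpha(\ell_0)\le B$ and $\tau_0=5(B+K_0)$. Following $\alpha$ backwards and using \eqref{alow}, we find:
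\begin{equation}\label{back}
\text{if $s\ge s_0$ on $[\ell_1,\ell_0]$, then $\alpha\le B$ there and $\ell_0-\ell_1\le\tau_0$.}
\end{equation}

a) \emph{Bound on $\xi$.} Let $\Theta$ be the minimum of $\dot s$ on $[\ell_0-\tau_0-2,\ell_0]$. By \eqref{cdot}, $\dot c\le c+1/L$. Since $\xi$ is comparable to $Lc$ and $\xi=\dot s+Y$, we get $\xi(\ell_0)\le Ke^{\tau_0}(\Theta_++1)$. It suffices to bound $\Theta$.

Set $n=2(B+K_0)+3$, and suppose that $\Theta$ is large in terms of $B$. Then $s$ increases on the interval, and \eqref{back} gives $s(\ell_0-\tau_0-1)<s_0$. Thus $s(\ell_0-\tau_0-2)<s_0-\Theta<-n$, whereas $s(\ell_0)\ge-B-2>-n$. So $s(\ell_1)=-n$ at an intermediate point $\ell_1$, and $\alpha(\ell_1)\ge n-2$ by \eqref{slow}. The original time elapsed between $\ell_1$ and $\ell_0$ is
\[
\int_{\ell_1}^{\ell_0}e^{L-p}d\ell\le K\int_{\ell_1}^{\ell_0}e^{-s}d\ell\le Ke^n/\Theta\le\log2 .
\]
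Now \eqref{alow} gives $\alpha(\ell_0)+K_0\ge(n-2+K_0)/2>B+K_0$, a contradiction.

b) \emph{Bound on $s$.} The lower bound is in \eqref{slow}. If $s(\ell_0)>s_0$, go back to the last point where $s=s_0$. By \eqref{back} it is within distance $\tau_0$, and $\alpha\le B$ in between. There $\dot s\le\xi$ is bounded by a).

c) \emph{Lower bound on $\alpha$.} Where $\alpha\le1$ we now have $c=O(1/L)$, $C=O(L^{-1/2})$, $1-\mu=O(1/L)$ and $p-L=O(1)$. There \eqref{aprime} and \eqref{star} give
\[
\alpha'+\alpha=e^{p-L}-1-(p-L)+o(1)\ge-o(1).
\]
Since $\alpha$ is bounded on $\R$, the claim follows.
\end{proof}

\subsection{The averaged inequality}
Let $K_1$ be the constant of Lemma \ref{lem:proper} for $B=1$, and let
\[
U=\{(\alpha,s,D):|\alpha|\le1,\ |s|\le K_1,\ |D|\le1\}.
\]
By \eqref{means}, $C_*=r_*\sigma^2(p_*)\to0$. So the solution lies in $U$ whenever $\alpha\le1$. The relations
\[
\mu=\frac{2F_*-\alpha}{2F_*/\mu_*+s},\quad C=C_*+D,\quad\phi(p)=\phi(p_*)+s+\frac{C_*}{\mu_*}-\frac C\mu,\quad r=(1-\mu)e^{L-p}
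\]
express $\mu,p,\nu,X,Y,Z,C^\circ$ as smooth functions on $U$. These functions depend on $L$ but not on $f$. By Lemma \ref{lem:phi} and \eqref{star}, the following limits hold in $C^2(U)$:
\begin{equation}\label{limits}
\begin{gathered}
L(1-\mu)\to1+\alpha+s,\qquad p-L\to s-D,\qquad\nu\to\nu_\infty:=(1+\alpha+s)e^{D-s},\\
X\to1-\nu_\infty,\qquad Y\to1,\qquad Z\to\nu_\infty D,\qquad C^\circ\to0 .
\end{gathered}
\end{equation}
To obtain the exact threshold, the terms of first order must cancel exactly for finite $L$.

\begin{lemma}\label{lem:mult}
There are numbers $\lambda_1=-1+o(1)$ and $\lambda_2=-2+o(1)$ such that
\[
W=Z-\alpha Y+\lambda_1X+\lambda_2(C-C^\circ)
\]
and its gradient vanish at the origin of $U$.
\end{lemma}

\begin{proof}
At the origin, the gradients in $(\alpha,D)$ of $Z-\alpha Y$, $X$ and $C-C^\circ$ tend to $(-1,1)$, $(-1,-1)$ and $(0,1)$. So we can choose $\lambda_1,\lambda_2$ as stated with $\partial_\alpha W(0)=\partial_DW(0)=0$.

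The steady states with $p$ near $p_*$ form a smooth curve through the origin. Lemma \ref{lem:exact}, applied to them, gives $X=0$, $\xi=Y$, $C=C^\circ$ and hence $W=2(F-F_*)$. So $W$ and its derivative along the curve vanish at $p_*$. On the curve $A/\mu=\phi+\sigma^2/\phi$, so $ds/dp=1+o(1)$. It follows that $\partial_sW(0)=0$.
\end{proof}

We now add to $Z-\alpha\xi$ terms of mean zero, chosen to make the sum negative up to a small error. This is the auxiliary function method for time averages; see for instance \cite{TGD}.

\begin{proposition}\label{prop:J}
There are $\eta\in(0,1)$ and $k_0>0$, independent of $L$, such that for large $L$
\[
2(f-F_*)\le-k_0\av\omega+K\av{D^2},\qquad\text{where}\quad
\omega=\begin{cases}\alpha^2+s^2&\text{if }\alpha\le\eta,\\1+\nu&\text{if }\alpha>\eta.\end{cases}
\]
\end{proposition}

\begin{proof}
Fix $\theta>0$ and a smooth function $j$ on $\R$ with $\theta\le j'\le1$, $j(s)=s$ for $s\le1/4$, and $j(K_1)\le1/2$. With $\hat\alpha=\min(\alpha,\eta)$, set
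\[
H=\hat\alpha\,\big(j(s)+\lambda_1+2\hat\alpha\big)+\tfrac12\eta\theta(\alpha-\hat\alpha),\qquad J=Z-\alpha\xi+\lambda_2(C-C^\circ)+\dot H .
\]
By \eqref{means}, $\av J=2(f-F_*)$. We show that $J\le-k_0\omega+KD^2$ almost everywhere.

a) \emph{The set $\alpha\le\eta$.} For large $L$ we have $|\alpha|\le\eta$ here, by Lemma \ref{lem:proper}. By \eqref{ode},
\begin{equation}\label{Jnear}
J=\big[W+(j+4\alpha)X\big]-\alpha(1-j')(\xi-Y).
\end{equation}
The last term vanishes for $s\le1/4$. Its modulus is therefore at most $K\eta s^2$, with $K$ independent of $\eta$.

The bracket vanishes at the origin together with its gradient. It converges in $C^2(U)$ to
\[
J_\infty=(\nu_\infty-2)D-\alpha+(j+4\alpha-1)(1-\nu_\infty).
\]
So it differs from $J_\infty$ by $o(1)(\alpha^2+s^2+D^2)$. Taylor expansion gives
\[
J_\infty(\alpha,s,0)=-\tfrac12(s+2\alpha)^2-2\alpha^2+O(|\alpha|^3+|s|^3).
\]
Also $J_\infty(0,s,0)=(j(s)-1)\big(1-(1+s)e^{-s}\big)<0$ for $0<|s|\le K_1$. By compactness there are $k_1>0$ and $\eta_0\in(0,1)$ such that
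\[
J_\infty(\alpha,s,0)\le-4k_1(\alpha^2+s^2)\qquad\text{for }|\alpha|\le\eta_0,\ |s|\le K_1 .
\]
Since $\nabla J_\infty(0)=0$, restoring $D$ changes $J_\infty$ by at most
\[
K|D|(|\alpha|+|s|+|D|)\le k_1(\alpha^2+s^2)+KD^2 .
\]
Fix $\eta\le\eta_0$ so small that the last term of \eqref{Jnear} is at most $k_1s^2$ in modulus. Then $J\le-k_1\omega+KD^2$ for large $L$.

b) \emph{The set $\alpha>\eta$.} Here $\dot H=\eta j'(\xi-Y)+\frac12\eta\theta X$. Lemma \ref{lem:bounds} gives $Z\le K\nu C$, $X\le1-\nu/3$, $Y\ge1$ and $|C^\circ|\le K(1+\nu)/L$. As $\lambda_2C\le0$, for large $L$ we obtain
\[
J\le K'\nu C-(\alpha-\eta)\xi-\tfrac17\eta\theta(1+\nu),
\]
with $K'$ independent of $L$. If $K'C\le\eta\theta/14$, the first term is absorbed by half of the last one.

Otherwise $c\ge C^2/\pi$ is bounded below, so $\xi\ge k_2L$ with $k_2>0$ independent of $L$. On the other hand $K'\nu C\le K''L$. Apply Lemma \ref{lem:proper} with $B=1+K''/k_2$. Once $k_2L>K_B$, we must have $\alpha>B$, and then $(\alpha-\eta)\xi\ge K''L$. In both cases $J\le-\eta\theta\,\omega/14$.
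\end{proof}

It remains to control $D$, which is determined by the past of $r$ and $p$. The factor $1/L$ below arises because $r=\nu/L$.

\begin{lemma}\label{lem:memory}
For large $L$, $\av{D^2}\le KL^{-1}\av\omega$.
\end{lemma}

\begin{proof}
Let $\Gamma(p,\tau)=\chi(p-\tau)\exp(-e^{-p}(e^\tau-1))$. Sorting the bonds by their age $\tau$ in the new clock gives
\[
\int\chi(w)\,dm=\int_0^\infty r(\ell-\tau)\,\Gamma(p(\ell-\tau),\tau)\,d\tau .
\]
Therefore $D(\ell)=\int_0^\infty G(\ell-\tau,\tau)\,d\tau-G_0(\ell)$, where
\[
G(\ell,\tau)=r(\ell)\Gamma(p(\ell),\tau)-r_*\Gamma(p_*,\tau),\qquad G_0=\mu\chi(p)-\mu_*\chi(p_*).
\]
By Lemma \ref{lem:phi}, $\Gamma+|\partial_p\Gamma|\le Ke^{-|\tau-p|/2}$ for $p,\tau\ge0$.

Where $\alpha(\ell)\le\eta$, the limits \eqref{limits} show that $|\nu-\nu_*|+|p-p_*|+|\mu-\mu_*|\le K(\omega+D^2)^{1/2}\le K$. So there
\[
|G(\ell,\tau)|\le\frac KL(\omega+D^2)^{1/2}(\ell)\,e^{-|\tau-p_*|/2},\qquad|G_0|\le\frac KL(\omega+D^2)^{1/2}.
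\]
Where $\alpha(\ell)>\eta$, we have $\int_0^\infty|G(\ell,\tau)|\,d\tau+|G_0(\ell)|\le K\omega(\ell)/L$.

Split $G$ and $G_0$ according to these two cases, and write $D=D_1+D_2$ accordingly. The Cauchy--Schwarz inequality, Fubini's theorem and translation invariance give
\[
\av{D_1^2}\le KL^{-2}\av{\omega+D^2},\qquad\av{|D_2|}\le KL^{-1}\av\omega .
\]
The shift in $\ell$ under the mean is legitimate because $p$ is bounded, so that $|G|$ is dominated by an integrable function of $\tau$. Finally $|D|\le K$, so $D^2=DD_1+DD_2\le\frac12D^2+\frac12D_1^2+K|D_2|$. Taking means and absorbing $KL^{-2}\av{D^2}$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:bell}
There is an absolute constant $\gamma_0$ with the following property. Let $\zeta(u)=\zeta_0e^{|u|}$, let $\beta$ and $f$ be constant, and let $\beta/\zeta_0\ge\gamma_0$.
\begin{enumerate}[i)]
\item If $|f|\le F_*$, there is a global, steady solution.
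\item If $|f|>F_*$, the solution tears off in finite time for all initial data.
\end{enumerate}
Moreover $F_*=\frac12\big(\log(\beta/\zeta_0)-1-\gamma_E\big)+o(1)$ as $\beta/\zeta_0\to\infty$.
\end{theorem}

\begin{proof}
By symmetry let $f\ge0$. The function $F$ is continuous and attains its maximum, and $F(v)\le v/\zm$ by \eqref{speed}. This gives i), with the state of rest for $f=0$.

If $f>F_*$ admitted a global solution, Lemma \ref{lem:entire}, Proposition \ref{prop:J} and Lemma \ref{lem:memory} would give
\[
0<2(f-F_*)\le(-k_0+K/L)\av\omega\le0
\]
for large $L$. This proves ii). The expansion is \eqref{star}.
\end{proof}

\begin{remark}
We have not computed $\gamma_0$. For every ratio $\beta/\zeta_0$, Proposition \ref{prop:tear} shows that the supremum of the loads admitting a global solution lies in $[F_*,f_B]$.
\end{remark}

\section{Global existence beyond the steady maximum}

Let $\delta>0$ be small and take
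\begin{equation}\label{example}
\beta=1,\qquad\zeta(u)=\delta^3+\delta^{-8}(|u|-1)_+,\qquad f=\frac1{2+24\delta^2}.
\end{equation}
All constants in this section are absolute.

\begin{lemma}\label{lem:Fsmall}
$F_*\le\frac12-k\delta^{3/2}$ for some $k>0$. In particular $F_*<f$.
\end{lemma}

\begin{proof}
Let $q=\delta^3/v$ and $B=\int_0^1e^{-qu}du\in[e^{-q},1]$. The mean of the density $e^{-qu}/B$ on $[0,1]$ decreases in $q$ and has nonzero slope at $q=0$. Hence
\[
\int_0^1(u-\tfrac12)e^{-qu}du\le-k_1B\min(1,q).
\]
The contribution of $u>1$ to $I_0$ or to $I_1$ is at most $e^{-q}(2\delta^4\sqrt v+\delta^8v)\le B(v/4+K\delta^8)$. So $I_0+v\le2(B+v)$ and
\[
I_1-\tfrac12(I_0+v)\le-k_1B\min(1,q)+KB\delta^8-v/4\le-k_2\delta^{3/2}(B+v).
\]
In the last step we used $v/8+k_1\min(1,\delta^3/v)\ge k_3\delta^{3/2}$. Divide by $I_0+v$ and use \eqref{FV}.
\end{proof}

In the solution we construct, about half of the linkages carry the load at an elongation just below $1$, while the other half attach near $0$. The first group then breaks almost at once, and the second takes its place.

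Let $\mathcal K$ be the set of compactly supported measures $m=m^1+m^2$ on $[0,\infty)$, with $m^1,m^2\ge0$ and $\int u\,dm=f$, such that for some $R$:
\begin{enumerate}[(i)]
\item $m^1$ has mass $M=\frac12+h$, with $\delta/2\le h\le2\delta$;
\item $m^1$ is supported in $[R-\frac1{10},R]$, and $m^1([R-2\delta^3,R])\ge\frac14$;
\item $E=\int(R-u)\,dm^1$ satisfies $|E-4h^2|\le\delta^{5/2}$;
\item $\int(1+u)\,dm^2\le20\delta^4$ and $m^2([0,\frac12])\le3\delta^4$.
\end{enumerate}
This set is not empty. Take $m^2=0$, $h=\delta$ and $R=(f+4\delta^2)/M$, and put mass $40\delta^2$ at $R-\frac1{10}$ and the rest at $R$. This corresponds to an initial elongation $u_I$ taking two values.

\begin{proposition}\label{prop:cycle}
For small $\delta$, if $m_0\in\mathcal K$, then the solution exists beyond some time $t_2\ge1$ with $m_{t_2}\in\mathcal K$.
\end{proposition}

\begin{proof}
By \eqref{N} all elongations stay nonnegative. Set $e_i=\int u^i(\zeta-\delta^3)\,dm_t$. Then $0\le e_0\le e_1$ and
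\[
\mu x'=\delta^3f+e_1,\qquad\mu'=1-\mu-\delta^3\mu-e_0 .
\]
In particular $x'\ge\delta^3f$. By Theorem \ref{thm:local}, the solution exists as long as $x$ is bounded. Since $f=MR-E+O(\delta^4)$, the gap $g=1-R$ satisfies
\[
g=1-(f+E)/M+O(\delta^4)=2h+O(\delta^2).
\]

a) \emph{Stick.} Let $t_1=O(\delta^{-2})$ be the time at which $x=g+3\delta^3$. While $x\le g$, only the bonds of $m^2$ contribute to $e_1$, and by (iv) they contribute at most $20\delta^4$ to $\int e_1dt$. From then until $t_1$, $\int e_1dt\le\int\mu\,dx\le3\delta^3$. So on $[0,t_1]$,
\[
\mu=1-(1-M)e^{-t}+O(\delta^3)\ge\tfrac12,\qquad x=\delta^3ft+O(\delta^3),
\]
and $x(1)\le2(\delta^3f+20\delta^4)\le2\delta^3$. With $\theta=\delta^3t_1$ we get
\[
\theta=g/f+O(\delta^3)=4h+O(\delta^2),\qquad M\theta=2M-1+12\delta^2-2E+O(\delta^3).
\]
In particular $t_1\ge\delta^{-2}$ and $\mu(t_1)=1+O(\delta^3)$.

Call \emph{young} the bonds created in $[0,t_1]$. At time $t_1$, let $\tilde M=\frac12+\tilde h$ be their mass and $\tilde E$ the integral of their anchors. They carry the force $\tilde Mx(t_1)-\tilde E$. The initial bonds then have mass $Me^{-\theta}+O(\delta^3)$ and carry the force $e^{-\theta}(f+Mg)+O(\delta^3)$. The balances of mass and force give
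\begin{align*}
\tilde M&=1-Me^{-\theta}+O(\delta^3)=M+12\delta^2-2E-4h^2+O(\delta^3),\\
\tilde E&=g-f(1-e^{-\theta})+O(\delta^3)=4h^2+O(\delta^3).
\end{align*}
By (iii), $\tilde h=h+12(\delta^2-h^2)+O(\delta^{5/2})$. The main term is increasing in $h$, so
\begin{equation}\label{return}
\delta/2+\delta^2\le\tilde h\le2\delta-\delta^2,\qquad\tilde E=4\tilde h^2+O(\delta^3).
\end{equation}

b) \emph{Slip.} Let $t_2=t_1+3\delta^4$. As long as $t\le t_2$ and $x\le1$, the young bonds break at rate $\delta^3$. Their force $e^{-\delta^3(t-t_1)}(\tilde Mx-\tilde E)$ is at most $f$, which by \eqref{return} gives $x\le1-\delta/2$. So the solution exists up to $t_2$, with $x<1$.

Divide $[t_1,t_2]$ into three equal intervals. If a bond has $u\ge1+\delta^3$ during one of them, its survival factor is multiplied by at most $e^{-1/\delta}$. In the first interval this applies to the part of $m^1$ in $[R-2\delta^3,R]$. At its end,
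\[
f\le(M-\tfrac14)(1+x)+\tilde Mx+O(\delta^4),
\]
so $x\ge1/4$. In the second interval it therefore applies to all of $m^1$. At its end $f\le\tilde Mx+O(\delta^4)$, so $x\ge3/4$. In the third interval it applies to the part of $m^2$ in $(\frac12,\infty)$.

c) \emph{Return.} At time $t_2$ let the new $m^1$ consist of the young bonds, with $R=x(t_2)$, and the new $m^2$ of all the others. Conditions (i) and (iii) follow from \eqref{return}, because $\tilde M$ and $\tilde E$ have changed by $O(\delta^7)$. The young anchors lie in $[0,g+3\delta^3]$. The bonds created before time $1$ have anchors in $[0,2\delta^3]$ and mass $\frac12(1-e^{-1})+O(\delta)>\frac14$. This is (ii).

In the new $m^2$, only bonds created after $t_1$ can have $u\le1/2$, and their mass is at most $3\delta^4$. They contribute at most $6\delta^4$ to $\int(1+u)\,dm^2$. The part of the old $m^2$ in $[0,\frac12]$ contributes at most $\frac{15}2\delta^4$, and the rest contributes $O(e^{-1/\delta})$. This is (iv).
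\end{proof}

\begin{theorem}\label{thm:slip}
There are an even, convex, globally Lipschitz off-rate $\zeta\ge\zm>0$, a constant on-rate and a constant load $f>F_*$ for which \eqref{model} has a global solution.
\end{theorem}

\begin{proof}
Take the data \eqref{example} and $m_0\in\mathcal K$. Then $f>F_*$ by Lemma \ref{lem:Fsmall}, and Proposition \ref{prop:cycle} can be iterated indefinitely.
\end{proof}

\appendix
\section{Lifetimes under Bell's law}

\begin{lemma}\label{lem:phi}
\begin{enumerate}[i)]
\item $\phi'+e^{-w}\phi=1$ and $\phi_1'+e^{-w}\phi_1=\phi$. Moreover $\phi$ is increasing and $\phi_1\le\phi^2$.
\item $\chi$ is decreasing, $0\le\chi\le\sqrt\pi e^{-w/2}$ and $|\chi'|\le Ke^{-w/2}$ on $\R$.
\item On $w\ge0$, $\sigma^2$ is bounded, and every derivative of positive order of $\chi$ or $\sigma^2$ is $O(e^{-w/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $y=w-\tau$ gives $\phi(w)=e^{e^{-w}}\int_{-\infty}^we^{-e^{-y}}dy$, and the same formula with a factor $w-y$ for $\phi_1$. The differential equations follow.

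Let $\mathcal E$ be a standard exponential random variable. Then $\Sigma(\tau)=\exp(-e^{-w}(e^\tau-1))$ is the survival function of $\log(1+e^w\mathcal E)$. So $\phi=\mathbb E\log(1+e^w\mathcal E)$, which is increasing and at most $\log(1+e^w)$. Integrating $\Sigma(\tau+\tau')\le\Sigma(\tau)\Sigma(\tau')$ gives $\phi_1\le\phi^2$.

As $\mathbb E\log\mathcal E=-\gamma_E$, we have $\chi=\mathbb E\log(1+e^{-w}/\mathcal E)$. Now ii) follows from $\log(1+y)\le\sqrt y$, $\mathbb E\,\mathcal E^{-1/2}=\sqrt\pi$ and $\chi'=-e^{-w}\phi$. Finally $(\sigma^2)'=2e^{-w}(\phi^2-\phi_1)$, and iii) follows by differentiating these formulas.
\end{proof}

\begin{lemma}\label{lem:F}
The function $F$ in \eqref{steady} attains its maximum, and every maximiser satisfies \eqref{star}.
\end{lemma}

\begin{proof}
We have $F\le\min(\phi,\phi^2/v)$, so $F\to0$ as $p\to\pm\infty$, and $F\le L/3+K$ for $p\le L/3$. For $p\ge L/3$,
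\[
2F=\frac{\phi^2+\sigma^2}{\phi+v}=\phi-\frac v{1+v/\phi}+O(1/L),\qquad\phi=L+\log v-\gamma_E+o(1).
\]
If $v\ge L^2$, then $F\le K$. If $\sqrt L\le v\le L^2$, then $2F\le L+2\log L-\sqrt L/2+K$. If $v\le\sqrt L$, then, uniformly,
\[
2F=L-\gamma_E+\log v-(1+o(1))v+o(1).
\]
The function $\log v-v$ has its unique maximum $-1$ at $v=1$, which gives \eqref{star}.
\end{proof}

\end{document}
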